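\documentclass{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{property}{Property}
\DeclareMathOperator{\ch}{ch}

\title{On Optimal 2- and 3-Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-planar graph has a drawing with at most $k$ crossings on each edge. Even if non-homotopic parallel edges and self-loops are allowed, $2$- and $3$-planar graphs on $n$ vertices have at most $5n-10$ and $5.5n-11$ edges, respectively. Bekos, Kaufmann and Raftopoulou characterized the \emph{optimal} graphs, which attain these bounds: they arise from a plane graph with pentagonal faces by adding five chords to each face, or from one with hexagonal faces by adding eight.

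We give a short proof of both characterizations in their full generality. Two discharging rules, the same for $k=2$ and $k=3$, yield the upper bounds, and in the case of equality a count of cells determines every face. The proof is self-contained apart from Euler's formula.
\end{abstract}

% ============================================================================
\section{Introduction}
\label{sec:introduction}
% ============================================================================

Drawings with few crossings on each edge have been studied since Ringel~\cite{Ringel65} introduced $1$-planar graphs. Much of the interest in \emph{$k$-planar graphs}, which can be drawn with at most $k$ crossings per edge, comes from the Crossing Lemma, whose constant depends on their edge density for small $k$. For simple graphs and $k=2,3,4$, the bounds $5n-10$, $5.5n-11$ and $6n-12$ are due to Pach and T\'oth~\cite{PachT97}, Pach et al.~\cite{PachRTT06} and Ackerman~\cite{Ackerman19}, respectively.

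Bekos, Kaufmann and Raftopoulou extended the bound for $k=3$ to graphs with non-homotopic parallel edges and self-loops~\cite{BKR16}. In this setting they then characterized the $2$- and $3$-planar graphs that attain the bounds~\cite{BKR17}. Their proof takes the bounds as given and develops fourteen lemmas and ten properties, many of which replace a part of the drawing by a denser one.

Later work has counted the cells of the drawing instead, for graphs without self-loops. The Density Formula of Kaufmann et al.~\cite{KKKRSU24} gives a short proof of the bound $5n-10$. Goetze et al.~\cite{GHRU26} obtain the bound $5.5n-11$ from it by a linear program (with $21$ constraints in the arXiv version), assuming that adjacent edges do not cross. Closest to our result, B\"ungener and Kaufmann~\cite{BK24} show that dense drawings contain many filled pentagons or hexagons, which recovers the structure of the optimal ones. Their theorems also cover sparser drawings. The proofs use a reduction to the $2$-connected case and separate discharging schemes, with five steps for $k=2$ and seven for $k=3$.

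In this paper, we prove the characterizations of~\cite{BKR17} together with the two upper bounds; see Theorems~\ref{thm:two} and~\ref{thm:three} and Corollary~\ref{crl:bounds}. Self-loops, parallel edges, crossings of adjacent edges and repeated crossings are all allowed. We use two discharging rules, and only two types of cells require a look at their surroundings. There is no induction, no connectivity assumption, and no insertion or deletion of edges.

Several ingredients come from earlier work. The charge that we start from, and the transfer of charge along a row of quadrilaterals, go back to Ackerman and Tardos~\cite{AT07}; see also~\cite{Ackerman19}. Payments to a triangle from the cells beside it are used in~\cite{BK24,BFKP25}, and~\cite{BFKP25} also adjusts the charge of cells that are not discs. B\"ungener~\cite{B25} keeps charge from crossing uncrossed edges, as we do. Lemma~\ref{lem:lens} is the usual removal of empty lenses (compare~\cite{KKKRSU24,BK24}). The term \emph{trail} and the observation behind Property~\ref{prp:pentagon} appear in~\cite{GHRU26}. Our contribution is a choice of rules and weights that treats all triangles together and loses nothing on optimal drawings, and the count that derives the characterizations from it.

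Section~\ref{sec:preliminaries} fixes the notation and proves three elementary lemmas. Section~\ref{sec:properties} contains the discharging. The two characterizations follow in Sections~\ref{sec:2planar} and~\ref{sec:3planar}, and Section~\ref{sec:discussion} closes with a consequence for nearly optimal graphs and two questions.

% ============================================================================
\section{Preliminaries}
\label{sec:preliminaries}
% ============================================================================

Throughout, $k\in\{2,3\}$, and $G$ is a graph with $n\geq 3$ vertices and $m\geq 1$ edges, possibly with parallel edges and self-loops. We draw $G$ on the sphere. In a \emph{drawing} $\Gamma$, the vertices are distinct points, and each edge is a simple curve (closed, for a self-loop) with no vertex in its interior. Two edges share finitely many interior points, each of which is a proper crossing that lies on no third edge. As in~\cite{BKR17}, all drawings are \emph{non-homotopic}: no self-loop can be contracted to its vertex and no edge can be deformed into another edge, where a deformation fixes the endpoints and does not pass over a vertex.

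A drawing is \emph{$k$-planar} if each edge has at most $k$ crossings, and $G$ is \emph{$k$-planar} if it has such a drawing. A $k$-planar drawing of $G$ is \emph{crossing-minimal} if no other one has fewer crossings. We call $G$ \emph{optimal $2$-planar} if it is $2$-planar and $m=5n-10$, and \emph{optimal $3$-planar} if it is $3$-planar and $m=5.5n-11$. An edge without crossings is \emph{true-planar}; the others are \emph{crossing edges}. The \emph{true-planar skeleton} $\Pi$ consists of all vertices and all true-planar edges.

The boundary of a face $f$ of a plane graph consists of closed walks and isolated vertices. The \emph{sides} and \emph{corners} of $f$ are the occurrences of edges and vertices on these walks, so repetitions count separately. Let $|f|$ be the number of sides, and let $\chi(f)$ be $2$ minus the number of boundary components. Thus $\chi(f)\leq 1$, with equality exactly if $f$ is an open disc. Euler's formula for a plane graph $(V,E)$, connected or not, reads
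\[
|V|-|E|+\sum_f\chi(f)=2 .
\]

The crossings of $\Gamma$ cut the edges into \emph{segments}. A segment is \emph{inner} if both of its ends are crossings, and \emph{outer} if exactly one is. The remaining segments are the true-planar edges. The vertices, crossings and segments form a plane graph, whose faces we call \emph{cells}. For a cell $f$, let $v(f)$ be the number of its corners that are vertices of $G$. A cell that is a disc with $v(f)=i$ and with three, four or five sides is an \emph{$i$-triangle}, \emph{$i$-quadrilateral} or \emph{$i$-pentagon}, respectively. If a side ends at a crossing $x$, its \emph{extension} at $x$ is the other segment of the same edge at $x$.

Link each inner side to the other side of the same segment and, if it belongs to a $0$-quadrilateral, also to the opposite side of that cell. Every side has at most two links. Hence an inner side of a cell that is not a $0$-quadrilateral is the start of a unique path, which runs straight through zero or more $0$-quadrilaterals and ends at another such side. We call this path a \emph{trail}, and the segments that it traverses its \emph{rungs}. Along each flank of a trail runs one edge of $G$, which crosses all rungs. A triangle at the end of a trail has an inner side, so it is a $0$- or a $1$-triangle.

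\begin{lemma}
\label{lem:lens}
In a crossing-minimal $k$-planar drawing, every cell that is a disc has at least three sides, and no trail has triangles at both ends.
\end{lemma}
\begin{proof}
Every component of the complement of a single edge contains a vertex, because $n\geq 3$ and no self-loop is contractible. So no cell has its whole boundary on one edge, and in particular every disc cell has at least two sides.

Suppose that $L$ is a disc cell with two sides, or the union of the cells and rungs of a trail with triangles at both ends. Then $L$ is a strip without vertices, bounded by an arc $\alpha$ of an edge $g$ and an arc $\beta$ of an edge $h$ that join the same two \emph{tips}. The interior crossings of $\alpha$ and $\beta$ are the ends of the rungs. As no edge crosses itself, no rung belongs to $g$ or $h$. It follows that $g\neq h$, since otherwise $L$ would be a component of the complement of $g$.

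If both tips are vertices, then $g$ and $h$ are homotopic, which is excluded. Otherwise, exchange $\alpha$ and $\beta$, and pull the two edges apart at each tip that is a crossing. The new edges are homotopic to the old ones across $L$. They are simple curves, because no rung belongs to $g$ or $h$. Since $\alpha$ and $\beta$ cross the same rungs, no edge gains a crossing, while at least one crossing disappears. This contradicts crossing-minimality.
\end{proof}

\begin{lemma}
\label{lem:euler}
Let $F$ be a face of $\Pi$ that contains $e$ crossing edges. Summing over the cells in $F$, we have
\[
\sum_{f\subseteq F}v(f)=|F|+2e
\qquad\text{and}\qquad
\sum_{f\subseteq F}\bigl(|f|+v(f)-4\chi(f)\bigr)=2|F|-4\chi(F).
\]
Taken over all cells of $\Gamma$, the two sums equal $2m$ and $4(n-2)$, respectively.
\end{lemma}
\begin{proof}
In a boundary walk, each corner at a vertex is followed by a side that leaves this vertex. In $F$ there is one such side for each side of $F$ and one for each end of a crossing edge. This is the first identity.

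If $F$ contains $x$ crossings, then it contains $e+2x$ segments, so $\sum|f|=|F|+2(e+2x)$. Compare Euler's formula for $\Pi$ before and after these crossings and segments are added. This gives $\sum\chi(f)=\chi(F)+e+x$, and the second identity follows. Finally, if $\Pi$ has $m_0$ edges, then $\sum_F|F|=2m_0$ and $\sum_F\chi(F)=2-n+m_0$, which gives the two totals.
\end{proof}

If a face $F$ of $\Pi$ is a disc with $|F|\geq 3$, we view it as the interior of a convex $|F|$-gon in general position, whose perimeter is mapped onto the boundary walk of $F$. Different corners of the polygon may represent the same vertex.

\begin{lemma}
\label{lem:chords}
The crossing edges in such a face $F$ join distinct pairs of distinct, non-consecutive corners. Replacing them by straight diagonals yields again a non-homotopic drawing.
\end{lemma}
\begin{proof}
Two curves in the polygon with the same end corners are homotopic by linear interpolation, as $F$ contains no vertex. So an edge from a corner to itself would be contractible, an edge between consecutive corners would be homotopic to a side of $F$, and two edges with the same end corners would be homotopic to each other. For the same reason, straightening preserves all homotopy classes.
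\end{proof}

% ============================================================================
\section{Properties of crossing-minimal 2- and 3-planar drawings}
\label{sec:properties}
% ============================================================================

In this section, $\Gamma$ is a crossing-minimal $k$-planar drawing of $G$, and $G$ need not be optimal. We use the constants
\[
(\lambda,\mu,p,q)=(10,4,1,2)\ \text{ if } k=2,
\qquad
(\lambda,\mu,p,q)=(22,8,3,5)\ \text{ if } k=3,
\]
and give each cell $f$ the initial charge
\[
\ch(f)=\lambda\bigl(|f|+v(f)-4\chi(f)\bigr)-\mu\,v(f).
\]
By Lemma~\ref{lem:euler}, the total charge is
\begin{equation}
\label{eq:total}
4\lambda(n-2)-2\mu m .
\end{equation}
By Lemma~\ref{lem:lens}, the disc cells with $|f|+v(f)\leq 5$ are of the following six types.
\begin{center}
\small
\begin{tabular}{c|cccccc}
$\ch(f)$ & $0$-triangle & $1$-triangle & $2$-triangle & $0$-quadrilateral & $1$-quadrilateral & $0$-pentagon\\
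\hline
$k=2$ & $-10$ & $-4$ & $2$ & $0$ & $6$ & $10$\\
$k=3$ & $-22$ & $-8$ & $6$ & $0$ & $14$ & $22$
\end{tabular}
\end{center}
We move charge to the first two types. The first rule applies to every cell, including the $1$-triangles themselves; see Figure~\ref{fig:conf}a.

\medskip
\noindent\textbf{Rule 1.} Let $\sigma$ be an outer side of a cell $f$, ending at the crossing $x$. Let $f'$ be the cell across $\sigma$, and let $f''$ be the cell opposite to $f$ at $x$. Then $f$ pays $p$ to $f'$ if $f'$ is a $1$-triangle, and it pays $p$ to $f''$ if $f''$ is a $0$-triangle. In either case we say that \emph{$\sigma$ pays}.
\medskip

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,
  vtx/.style={circle,fill,inner sep=1.4pt},every node/.style={font=\small}]
\begin{scope}
  \draw (0,-1.2)--(0,1.2);
  \draw (-1.2,0)--(1.2,0);
  \node[vtx] at (0,-1.2) {};
  \node at (-0.75,-0.6) {$f$};
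  \node at (0.7,-0.6) {$f'$};
  \node at (0.7,0.75) {$f''$};
  \node at (-0.18,-0.75) {$\sigma$};
  \node at (0.95,0.17) {$\tau$};
  \node at (-0.2,0.2) {$x$};
  \node at (0,-1.8) {(a)};
\end{scope}
\begin{scope}[xshift=3.7cm]
  \draw (0,-1.2)--(-1.5,1.8)--(1.2,-0.9);
  \draw (0,-1.2)--(1.5,1.8)--(-1.2,-0.9);
  \node[vtx] at (0,-1.2) {};
  \node[vtx] at (-1.5,1.8) {};
  \node[vtx] at (1.5,1.8) {};
  \node at (0,-0.35) {$f$};
  \node at (-0.55,0.45) {$t$};
  \node at (0,0.6) {$y$};
  \node at (-0.9,-0.15) {$x_1$};
  \node at (0.9,-0.15) {$x_2$};
  \node at (-1.35,-1.05) {$g_1$};
  \node at (1.35,-1.05) {$g_2$};
  \node at (0,-1.8) {(b)};
\end{scope}
\begin{scope}[xshift=7.4cm]
  \foreach \i in {0,...,4}{
    \draw[very thick] ({90+72*\i}:1.25)--({162+72*\i}:1.25);
    \draw ({90+72*\i}:1.25)--({234+72*\i}:1.25);
    \node[vtx] at ({90+72*\i}:1.25) {};}
  \node at (0,-1.8) {(c)};
\end{scope}
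\begin{scope}[xshift=10.8cm]
  \foreach \i in {0,...,5}{
    \draw[very thick] ({60*\i}:1.25)--({60+60*\i}:1.25);
    \draw ({60*\i}:1.25)--({120+60*\i}:1.25);
    \node[vtx] at ({60*\i}:1.25) {};}
  \draw (60:1.25)--(240:1.25);
  \draw (120:1.25)--(300:1.25);
  \node at (0,-1.8) {(d)};
\end{scope}
\end{tikzpicture}
\caption{(a)~The cells in Rule~1. (b)~The configuration in Property~\ref{prp:quad}. (c--d)~The faces of optimal $2$- and $3$-planar graphs.}
\label{fig:conf}
\end{figure}

The cells $f'$ and $f''$ are separated by a segment $\tau$, namely the extension at $x$ of the other side of $f$ at this corner.

\begin{property}
\label{prp:outer}
If $\sigma$ pays, then $\tau$ is inner, and exactly one of $f'$ and $f''$ is a triangle. In particular, $\sigma$ pays only once.
\end{property}
\begin{proof}
A $1$-triangle has one outer and one inner side at each of its two crossings, and a $0$-triangle has only inner sides. So $\tau$ is inner in both cases of Rule~1. If $f'$ and $f''$ were both triangles, then $\tau$ would be the only rung of a trail that contradicts Lemma~\ref{lem:lens}.
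\end{proof}

Call a $1$-triangle \emph{heavy} if one of its outer sides pays, and \emph{light} otherwise. The edge that contains its inner side has two crossings on the triangle and, by Property~\ref{prp:outer}, one more for each paying side. Hence heavy $1$-triangles exist only for $k=3$, and each of them pays exactly once.

\medskip
\noindent\textbf{Rule 2.} A triangle at one end of a trail is paid by the side at the other end. It receives $2$ if it is a light $1$-triangle, and $q$ otherwise.
\medskip

By Lemma~\ref{lem:lens}, no triangle pays under Rule~2. Under the two rules together, an outer side pays at most $p$, an inner side at most $q$, and a true-planar side nothing. Since $p\leq q$, every side pays at most $q$. This bound will suffice except for the two types of cells that we treat first.

\begin{property}
\label{prp:quad}
A $1$-quadrilateral pays less than its initial charge.
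\end{property}
\begin{proof}
A $1$-quadrilateral $f$ has two outer and two inner sides. If at most one outer side pays, then $f$ pays at most $p+2q$, which is $5<6$ for $k=2$ and $13<14$ for $k=3$.

Assume that both outer sides pay. Let $x_1,y,x_2$ be the crossings of $f$ in this order, and let $g_i$ be the edge that contains the side $x_iy$; see Figure~\ref{fig:conf}b. By Property~\ref{prp:outer}, $g_i$ has a third crossing beyond $x_i$. So $k=3$, and the extensions of $x_1y$ and $x_2y$ at $y$ are outer. Hence the cell $t$ across $x_1y$ has an outer side. The trail from $x_1y$ therefore ends in $t$, and $x_1y$ pays only if $t$ is a $1$-triangle.

We show that such a $1$-triangle $t$ is light. Its outer side at $y$ does not pay, since $g_1$ has no crossing beyond $y$. At $x_1$, both segments of the edge that crosses $g_1$ are outer, so no cell at $x_1$ is a $0$-triangle. Thus the outer side of $f$ at $x_1$ pays to the cell $f'$ across it. By Property~\ref{prp:outer}, the cell $f''$ opposite to $f$ at $x_1$ is not a triangle. As $f''$ is the cell across the outer side of $t$ at $x_1$, this side does not pay either.

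So $x_1y$ pays at most $2$, and by symmetry so does $x_2y$. In total, $f$ pays at most $2p+4=10<14$.
\end{proof}

\begin{property}
\label{prp:pentagon}
If all five trails of a $0$-pentagon end in triangles, then at least one of these is a light $1$-triangle.
\end{property}
\begin{proof}
Number the sides cyclically modulo $5$, and let $t_i$ be the cell across side $i$. By assumption, $t_i$ is a $1$-triangle, a $0$-triangle or a $0$-quadrilateral. Call $i$ \emph{bad} in the last two cases. The two extensions of side $i$ are sides of $t_{i-1}$ and $t_{i+1}$, respectively. Each of them is inner if the corresponding index is bad, and outer otherwise. Since no edge has four crossings, $i-1$ and $i+1$ are never both bad.

So any two bad indices are consecutive, and there is a $j$ such that none of $j-1,j,j+1$ is bad. Then $t_j$ is a $1$-triangle, and the edge that contains its inner side has only two crossings. Hence $t_j$ is light.
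\end{proof}

\begin{lemma}
\label{lem:final}
Every cell has non-negative final charge. A cell with final charge zero is
\begin{itemize}
\item a $1$-triangle or a $0$-quadrilateral, or
\item a $2$-triangle both of whose outer sides pay, or
\item a $0$-pentagon whose five trails end in triangles, of which, for $k=3$, exactly one is a light $1$-triangle.
\end{itemize}
\end{lemma}
\begin{proof}
As every side pays at most $q$, the final charge of a cell $f$ is at least
\[
8|f|+6v(f)-40\chi(f)\ \text{ if } k=2,
\qquad
17|f|+14v(f)-88\chi(f)\ \text{ if } k=3 .
\]
This is positive if $\chi(f)\leq 0$. If $f$ is a disc with $|f|+v(f)\geq 6$, then $v(f)\leq|f|$ shows that it is at least $7\cdot 6-40>0$ or $15.5\cdot 6-88>0$, respectively. The six types in the table remain.

A \emph{$0$-triangle} pays nothing and receives $3q$ by Rule~2. Each of its sides has two outer extensions if $k=2$, and at least one if $k=3$. An outer extension at a corner $x$ is a side of the cell opposite to the triangle at $x$, and this side pays $p$ to the triangle by Rule~1. So the triangle receives $6+6>10$ if $k=2$, and at least $15+9>22$ if $k=3$.

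A \emph{$1$-triangle} receives $p$ across each of its two outer sides. If it is light, it ends with $-\mu+2p+2=0$. If it is heavy, then $k=3$, and it ends with $-8+6-3+5=0$.

A \emph{$2$-triangle} has charge $2p$, two outer sides and one true-planar side. It ends with at least zero, and with zero exactly if both outer sides pay.

A \emph{$0$-quadrilateral} has charge zero and takes part in no payment. A \emph{$1$-quadrilateral} ends with positive charge by Property~\ref{prp:quad}.

A \emph{$0$-pentagon} pays at most $4q<\lambda$ unless all its trails end in triangles. In that case it pays $5\cdot 2=10$ if $k=2$. If $k=3$, then by Property~\ref{prp:pentagon} it pays at most $2+4\cdot 5=22$, with equality only if exactly one of the triangles is a light $1$-triangle.
\end{proof}

Call a face of $\Pi$ \emph{tight} if all cells in it have final charge zero. The total charge~\eqref{eq:total} equals $8(5n-10-m)$ for $k=2$ and $16(5.5n-11-m)$ for $k=3$. So Lemma~\ref{lem:final} has the following consequence.

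\begin{crl}
\label{crl:bounds}
We have $m\leq 5n-10$ if $k=2$, and $m\leq 5.5n-11$ if $k=3$. If $G$ is optimal, then every face of $\Pi$ is tight.
\end{crl}

The shape of a tight face can now be found by counting.

\begin{lemma}
\label{lem:count}
Let $F$ be a tight face of $\Pi$ that contains $a$ light $1$-triangles, $b$ heavy $1$-triangles, $c$ $0$-pentagons and $e$ crossing edges. Then $F$ is a disc, and
\[
\text{\emph{(i)}}\ \ a+b=5c,\qquad
\text{\emph{(ii)}}\ \ 2|F|=2a+b,\qquad
\text{\emph{(iii)}}\ \ 2e=|F|+a+b,\qquad
\text{\emph{(iv)}}\ \ |F|=c+4 .
\]
\end{lemma}
\begin{proof}
All cells in $F$ are of the types listed in Lemma~\ref{lem:final}. Among these, only $2$-triangles have a true-planar side, and each has exactly one. So $F$ contains exactly $|F|$ $2$-triangles.

A trail that starts in $F$ stays in $F$, and its ends are $1$-triangles or $0$-pentagons. By Lemmas~\ref{lem:lens} and~\ref{lem:final}, it has one end of each type. This gives~(i).

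Only $1$- and $2$-triangles have outer sides in $F$. As $F$ has no $0$-triangle, an outer side pays exactly if the cell across it is a $1$-triangle. We count the outer segments that separate a $2$-triangle from a $1$-triangle. Each $2$-triangle has two of them, each light $1$-triangle two, and each heavy $1$-triangle one. This gives~(ii).

The two identities of Lemma~\ref{lem:euler} now read
\[
2|F|+a+b=|F|+2e
\qquad\text{and}\qquad
|F|+c=2|F|-4\chi(F).
\]
The first is~(iii). Every cell in $F$ has a crossing as a corner, so $e>0$, and (i)--(iii) force $c>0$. By (i) and (ii), $|F|\geq 5c/2$. Hence $4\chi(F)=|F|-c>0$. So $\chi(F)=1$, that is, $F$ is a disc, and (iv) follows.
\end{proof}

% ============================================================================
\section{Characterization of optimal 2-planar graphs}
\label{sec:2planar}
% ============================================================================

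For $k=2$, the equations of Lemma~\ref{lem:count} have only one solution; see Figure~\ref{fig:conf}c.

\begin{lemma}
\label{lem:two}
In a crossing-minimal $2$-planar drawing, every tight face of $\Pi$ is a disc with five sides that contains five crossing edges.
\end{lemma}
\begin{proof}
There are no heavy $1$-triangles, so $b=0$. By (i) and (ii) of Lemma~\ref{lem:count}, $|F|=a=5c$. Then (iv) gives $c=1$ and $|F|=5$, and (iii) gives $e=5$.
\end{proof}

\begin{theorem}[Bekos, Kaufmann and Raftopoulou~\cite{BKR17}]
\label{thm:two}
A graph $G$ on $n\geq 3$ vertices is optimal $2$-planar if and only if it has a non-homotopic drawing in which the true-planar edges form a spanning subgraph, and every face of this subgraph is bounded by a (not necessarily simple) closed walk of length $5$ and contains exactly $5$ crossing edges.
\end{theorem}
\begin{proof}
Let $G$ be optimal, and take a crossing-minimal $2$-planar drawing of it. By Corollary~\ref{crl:bounds} and Lemma~\ref{lem:two}, all faces of $\Pi$ have the stated form. Since they are discs, $\Pi$ is connected, so the true-planar edges span $G$.

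Conversely, consider a drawing as in the statement. By Lemma~\ref{lem:chords}, the crossing edges in each face can be redrawn as the five diagonals of a convex pentagon, so $G$ is $2$-planar. If $\Pi$ has $\varphi$ faces, then it has $5\varphi/2$ edges, and Euler's formula gives $\varphi=2(n-2)/3$. Hence $m=5\varphi/2+5\varphi=5n-10$.
\end{proof}

% ============================================================================
\section{Characterization of optimal 3-planar graphs}
\label{sec:3planar}
% ============================================================================

A hexagon has nine diagonals: three \emph{middle chords}, which join opposite corners, and six \emph{short chords}. The ends of a middle chord separate those of the other two middle chords and of two short chords. The ends of a short chord separate those of two short chords and of one middle chord. See Figure~\ref{fig:conf}d, in which one middle chord is omitted.

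\begin{lemma}
\label{lem:three}
In a crossing-minimal $3$-planar drawing, every tight face of $\Pi$ is a disc with six sides that contains eight crossing edges, namely all its diagonals except for one middle chord.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:final}, the trails of each $0$-pentagon in the face end in one light and four heavy $1$-triangles. So $a=c$ and $b=4c$ in Lemma~\ref{lem:count}, and (ii) gives $|F|=3c$. Then (iv) gives $c=2$ and $|F|=6$, and (iii) gives $e=8$.

By Lemma~\ref{lem:chords}, the crossing edges represent eight of the nine diagonals. If the missing one were short, then some middle chord would be crossed by two middle chords and two short chords, contradicting $3$-planarity.
\end{proof}

\begin{theorem}[Bekos, Kaufmann and Raftopoulou~\cite{BKR17}]
\label{thm:three}
A graph $G$ on $n\geq 3$ vertices is optimal $3$-planar if and only if it has a non-homotopic drawing in which the true-planar edges form a spanning subgraph, and every face of this subgraph is bounded by a (not necessarily simple) closed walk of length $6$ and contains exactly $8$ crossing edges, the missing diagonal being a middle chord.
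\end{theorem}
\begin{proof}
Let $G$ be optimal, and take a crossing-minimal $3$-planar drawing of it. By Corollary~\ref{crl:bounds} and Lemma~\ref{lem:three}, all faces of $\Pi$ have the stated form. Again they are discs, so the true-planar edges span $G$.

Conversely, consider a drawing as in the statement, and straighten the crossing edges by Lemma~\ref{lem:chords}. Each of them is then crossed by two short chords and at most one middle chord, so $G$ is $3$-planar. If $\Pi$ has $\varphi$ faces, then it has $3\varphi$ edges, and Euler's formula gives $\varphi=(n-2)/2$. Hence $m=3\varphi+8\varphi=5.5n-11$.
\end{proof}

% ============================================================================
\section{Further Insights}
\label{sec:discussion}
% ============================================================================

No payment crosses a true-planar edge, so the argument applies to each face of $\Pi$ separately. By Lemma~\ref{lem:euler}, a face $F$ with $e$ crossing edges has total charge
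\[
8\bigl(2|F|-5\chi(F)-e\bigr)\ \text{ if } k=2,
\qquad
4\bigl(9|F|-22\chi(F)-4e\bigr)\ \text{ if } k=3,
\]
both before and after the discharging. By Lemma~\ref{lem:final}, a face that is not tight therefore holds at least $8$ or $4$ units, respectively. Comparing with~\eqref{eq:total} gives the following.

\begin{crl}
In a crossing-minimal $2$-planar drawing with $5n-10-\delta$ edges, all but at most $\delta$ faces of $\Pi$ are as in Lemma~\ref{lem:two}. In a crossing-minimal $3$-planar drawing with $5.5n-11-\delta$ edges, all but at most $4\delta$ faces of $\Pi$ are as in Lemma~\ref{lem:three}.
\end{crl}

\noindent We end with two questions about the reach of the method.
\begin{itemize}
\item B\"ungener and Kaufmann~\cite{BK24} prove that a $3$-planar drawing without self-loops that avoids the eight chords of Figure~\ref{fig:conf}d has at most $5n-10$ edges. Our weights do not give this. Does it follow from a similarly small set of rules?
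\item Can the rules be extended to $k=4$ so that they give the bound $6n-12$ of~\cite{Ackerman19,B25} together with the case of equality?
\end{itemize}

\end{document}
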